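# Arbitrarily Weak Nonreciprocity Destabilizes Dense Flocking Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the nonreciprocity needed to destabilize a flocking mixture can be arbitrarily small. At high density, the binary Vicsek model reduces to a closed map for densities and polarities, whose long-wavelength spectrum we obtain without truncation. Consider aligning populations whose mean interspecies coupling is at least half the intraspecies one. At any noise on the ordered branch, every small nonreciprocity $\Delta\chi\ne0$ then produces a demixing mode that grows at a rate proportional to $|\Delta\chi||\mathbf q|$. The instability is a resonance between a composition wave and a sound wave, and it occurs at an oblique angle. In regimes where we prove that the reciprocal flock is stable at all wavelengths, it sets in at a system size of order $1/|\Delta\chi|$. Anti-aligning populations of the same coupling strength keep a finite threshold, which we give in closed form at low noise.

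---

Flocks [1,2] made of several species can behave very differently from their pure components. When one species aligns with another that anti-aligns in return, the polar order rotates [3], and this state has recently been found to break down at large scales [4,5]. Mixtures also demix when their speeds differ [6], when their particles repel [7], or when each species anti-aligns with itself [8].

Myin and Mahault [9] discovered that unequal alignment couplings of the same sign suffice for demixing. Using a Boltzmann hierarchy truncated near the onset of order, they traced the effect to an instability with growth rate proportional to the wave number. They obtained a criterion for longitudinal perturbations and treated other directions numerically. In that theory, the instability typically needs a finite nonreciprocity $\Delta\chi$. In their simulations, however, the threshold for aligning species kept falling with system size, reaching $\Delta\chi=0.07$. They left open whether it vanishes.

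In this Letter, we answer this question for the high-density limit of the same model: the linear instability of aligning populations has no threshold. We compute its rate, its direction and its dependence on system size. We also extend the criterion of Ref. [9] to a necessary and sufficient condition covering all directions. The mechanism resembles the resonant drag instability of dust streaming through a gas [10]. All results are analytical.

*Microscopic model.*—As in Ref. [9], two species $S=A,B$ have the same density $\rho_0$, speed $v_0$ and noise $\eta$. Particle $j$ of species $S$ follows

$$
\theta_j(t+1)=\arg\Big[\frac1{N_j}\sum_l\chi^{SU_l}e^{i\theta_l(t)}+\eta e^{i\xi_j(t)}\Big],\qquad
\mathbf r_j(t+1)=\mathbf r_j(t)+v_0\hat{\mathbf u}[\theta_j(t+1)].\tag{1}
$$

The sum runs over the $N_j$ particles within unit distance, $U_l$ is the species of particle $l$, and the $\xi_j$ are independent uniform angles. We set $\chi^{AA}=\chi^{BB}=1$ and $\chi^{AB,BA}=\bar\chi\pm\Delta\chi$, with $|\Delta\chi|<|\bar\chi|$. We write $\chi=|\bar\chi|$, $\chi_A=|\chi^{AB}|$ and $\chi_B=|\chi^{BA}|$, and take all three in $(0,1)$.

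As $\rho_0\to\infty$, the sum becomes the field $\mathbf h^S=\sum_U\chi^{SU}\overline{\mathbf p}^U/\sum_U\overline\rho^U$. Here $\rho^U$ and $\mathbf p^U$ are the density and polarity fields, and overbars denote averages over the unit disk. A new heading depends on the past only through $\mathbf h^S$, so the dynamics closes:

$$
(\rho^S,\mathbf p^S)(\mathbf r,t+1)=\int d\mathbf r'\,\rho^S(\mathbf r',t)\,\big\langle(1,\hat{\mathbf u})\,\delta(\mathbf r-\mathbf r'-v_0\hat{\mathbf u})\big\rangle .\tag{2}
$$

The average is over $\xi$, with $\hat{\mathbf u}$ the direction of $\mathbf h^S(\mathbf r',t)+\eta\hat{\mathbf u}(\xi)$. Our results concern this mean-field map.

The homogeneous problem is known for one species [11]. For $x=\eta/|\mathbf h|<1$, the polar order $m$ and its logarithmic response $\gamma$ to the field satisfy (Appendix A)

$$
m=\frac2\pi E(x),\qquad \gamma=-\frac xm\frac{dm}{dx}=\frac{K(x)}{E(x)}-1,\qquad \dot\gamma\equiv x\frac{d\gamma}{dx}=\frac{x^2}{1-x^2}+\gamma^2,\tag{3}
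$$

where $K$ and $E$ are the complete elliptic integrals. The last identity shows that $\gamma=x^2/2+5x^4/16+\dots$ has only positive coefficients. Hence $\gamma$ is increasing and $\dot\gamma>2\gamma$.

Uniform flocks ($\bar\chi>0$) and anti-flocks ($\bar\chi<0$) solve

$$
h_S=\tfrac12(m_S+\chi_Sm_U),\qquad m_S=m(x_S),\qquad x_S=\eta/h_S,\qquad U\ne S.\tag{4}
$$

At $\Delta\chi=0$, this reads $\eta=(1+\chi)\,x\,m(x)/2$. The ordered branch that is stable to uniform perturbations has $\gamma<1$, and it ends at $\eta_c\simeq0.336(1+\chi)$. It continues smoothly to small $\Delta\chi$. Quantities without a species index refer to this branch at $\Delta\chi=0$, and we define

$$
a=\frac{1-\chi}{1+\chi},\qquad g=\frac1{1-a\gamma}.
$$

Perturbations vary as $e^{\Lambda t+i\mathbf q\cdot\mathbf r}$, where $\mathbf q$ has norm $q$ and makes an angle $\psi$ with the order. We speak of a *first-order instability* when $\lim_{q\to0}\mathrm{Re}\,\Lambda/q>0$ for some mode and direction. This is the type of instability found in Ref. [9].

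*Mutually aligning populations.*—The fate of the flock at weak nonreciprocity is set by the sign of

$$
\mathcal S=\big[1-a(2+\gamma)\big]\Big[3+\gamma+\frac{1-\gamma}{\chi}\Big]+\frac{1-3a\gamma}{1-\gamma}\,\frac{\dot\gamma}{\gamma}-2 .\tag{5}
$$

**Result 1.** *Let $0<\eta<\eta_c$. If $\mathcal S>0$, every sufficiently small $\Delta\chi\neq0$ causes a first-order instability. With $w=(1-x^2)/m$, one mode in the direction*

$$
\tan^2\psi_*=\frac{2(g-1)\,m\,(gm-w)}{x^2}\tag{6}
$$

*grows at the rate*

$$
\mathrm{Re}\,\Lambda=G\,v_0|\Delta\chi|\,q+O(\Delta\chi^2q+q^2),\qquad
G=\frac{\gamma g^2m\cos\psi_*}{1+\chi}\sqrt{\frac{ag\,\mathcal S\,(gm-w)}{(2g-1)m-w}} .\tag{7}
$$

*If $\mathcal S<0$, there is no first-order instability at small $\Delta\chi$.*

For $\bar\chi\ge\frac12$, the condition $\mathcal S>0$ holds at **every** $\eta<\eta_c$. Indeed, $a\le\frac13$ and $\gamma<1$ make the first term of Eq. (5) positive, while the second term is at least $\dot\gamma/\gamma>2$. At low noise, $\mathcal S\to(1-2a)(3+1/\chi)$, so $\bar\chi>\frac13$ suffices.

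For the values $\bar\chi=\frac12$ and $\eta=0.3$ used in Ref. [9], these formulas give $x\simeq0.419$, $\psi_*\simeq12^\circ$ and $G\simeq0.045$. The growing mode has a component along $\delta\rho^A-\delta\rho^B$ that stays of order one as $\Delta\chi\to0$, so it separates the species.

At low noise, the whole range of nonreciprocity can be classified.

**Result 2.** *Fix any $\chi_A\ne\chi_B$. For sufficiently small $\eta$, the flock has a first-order instability if*

$$
\chi_A+\chi_B+3\chi_A\chi_B>1,\tag{8}
$$

*and has none if the inequality is strictly reversed. In both cases, longitudinal perturbations show no first-order growth.*

When $\bar\chi\ge\frac12$, every $\Delta\chi\neq0$ satisfies Eq. (8).

To identify nonreciprocity as the cause, we must also control the reciprocal flock at all wavelengths. For this purpose we allow an optional Gaussian displacement at each step, with diffusivity $D\ge0$, similar to the diffusion added in the stability analysis of Ref. [9]. It shifts every $\Lambda$ by $-Dq^2$ and leaves first-order growth unchanged.

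**Result 3.** *Fix $v_0$, and suppose that either*

*(i) $D=0$, $\bar\chi>3-4/\sqrt3\simeq0.691$ and $\eta$ is sufficiently small, or*

*(ii) $\eta<\eta_c$, $\mathcal S>0$ and $D$ exceeds a finite value independent of $\Delta\chi$.*

*Then, for some $c>0$, all modes of the reciprocal flock obey*

$$
\mathrm{Re}\,\Lambda\le-c\min(q^2,1).\tag{9}
$$

*Moreover, there are constants $L_1,L_2>0$ such that the following holds in a periodic square of side $L$, for small $\Delta\chi\neq0$. If $L<L_1/|\Delta\chi|$, all nonuniform modes decay, whatever the direction of the flock. If $L>L_2/|\Delta\chi|$, a flock moving at the angle $\psi_*$ to an axis of the box is unstable.*

The threshold thus vanishes as $1/L$. Case (i) is the unmodified map (2), and its restriction on $\bar\chi$ is needed. For $D=0$, low noise and $\bar\chi<3-4/\sqrt3$, the reciprocal flock already has a weak longitudinal instability, with $\mathrm{Re}\,\Lambda\simeq(8a^2+4a-1)v_0^2x^4q^2/64$. At long wavelengths, this growth is negligible compared with Eq. (7).

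*Mutually anti-aligning populations.*—Anti-flocks respond differently.

**Result 4.** *Let $\eta<\eta_c$. If $a(2+\gamma)<1$, which is always true for $|\bar\chi|\ge\frac12$, the anti-flock has no first-order instability at small $\Delta\chi$. If $a(2+\gamma)>1$, it has a transverse one already at $\Delta\chi=0$.*

*For fixed $\chi_B\le\chi_A$ and sufficiently small $\eta$, a first-order instability is present if*

$$
2\chi_B(1+\chi_B)^2<(1-\chi_B)(1+\chi_A)^2,\tag{10}
$$

*and absent if the inequality is strictly reversed.*

For $\bar\chi=-\frac12$, equality in Eq. (10) means $3\chi_B^3-\chi_B^2+10\chi_B-4=0$. The low-noise threshold is therefore $|\Delta\chi|\simeq0.103$.

*Hydrodynamic theory.*—The slow variables are the relative density perturbations $n=(n_A,n_B)$ and a common orientation. Their rates are $\Lambda=-iv_0qc+o(q)$, where $c$ is an eigenvalue of

$$
\mathbb A(\psi)=\begin{pmatrix}V\cos\psi& b\sin\psi\\ \sigma^T\sin\psi& w\cos\psi\end{pmatrix}.\tag{11}
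$$

This form was identified in Ref. [9]. For Eq. (2), its entries are explicit (Appendix A).

Let $s_A=1$, $s_B=\mathrm{sign}\,\bar\chi$, $\Gamma=\mathrm{diag}(\gamma_A,\gamma_B)$ and $\mathbf 1=(1,1)^T$. Let $W$ be the stochastic matrix with entries $W_{SS}=m_S/2h_S$ and $W_{SU}=\chi_Sm_U/2h_S$. Its invariant distribution is $\pi\propto(W_{BA},W_{AB})$. Then

$$
\begin{gathered}
Y=(I-W\Gamma)^{-1}\big(W-\tfrac12\mathbf 1\mathbf 1^T\big),\qquad b_S=s_Sm_S,\qquad V=\mathrm{diag}(b)(I+\Gamma Y),\\
y_S=\frac{s_S\pi_Sx_S^2}{2m_S},\qquad\sigma^T=y^T(I-2Y),\qquad w=\sum_Ss_S\pi_S\frac{1-x_S^2}{m_S}.
\end{gathered}\tag{12}
$$

For the reciprocal flock, $w$ reduces to the value used in Result 1.

A first-order instability occurs exactly when $\mathbb A$ has a nonreal eigenvalue. This is a loss of hyperbolicity, which is known to occur in other alignment models [12]. With $c=z\cos\psi$ and $T=\tan^2\psi$, the eigenvalue equation is

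$$
(z-w)\det(z-V)=T\,\mathcal N(z),\qquad\mathcal N(z)=\sigma^T\mathrm{adj}(z-V)\,b .\tag{13}
$$

The function $\mathcal N$ is affine, with slope $C=\sigma^Tb$. Let $\mathcal R$ be the discriminant of $V$. When $\mathcal R\ge0$, let $z_{\min}$ and $z_{\max}$ be the extreme roots of the left-hand side.

**Criterion.** *For any real matrix of the form (11), there is no first-order instability if and only if*

$$
\mathcal R\ge0,\qquad C\ge0,\qquad\mathcal N(z_{\min})\le0\le\mathcal N(z_{\max}).\tag{14}
$$

The first condition is that of Ref. [9]. It and the second are necessary, as seen at $\psi=0$ and at $\psi=\pi/2$, where $c(c^2-C)=0$.

For sufficiency, let $T>0$ and subtract the right-hand side of Eq. (13) from the left. If the last two inequalities in (14) are strict, this cubic has signs $-,+,-,+$ at $-\infty,z_{\min},z_{\max},+\infty$, so it has three real roots. If one of them is an equality, a real root factors out and leaves $(z-z')(z-z'')=TC\ge0$ with $z',z''$ real. The other two roots are then real too.

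Conversely, suppose that the first two conditions hold, the third fails, and all roots are real for every $T\ge0$. Their sum does not depend on $T$. If $C=0$, neither does their sum of squares. If $C>0$, the zero of $\mathcal N$ lies outside $[z_{\min},z_{\max}]$ and is never a root, so all roots stay on one side of it. In both cases the roots are bounded. This is impossible, because the coefficients of the cubic diverge with $T$. The criterion follows.

We now apply it to flocks that are symmetric under $A\leftrightarrow B$ at $\Delta\chi=0$. The eigenvalues of $V$ are then the density speed $v_1$ and the composition speed $v_2$. When they differ, Eq. (13) reads

$$
z-w=T\Big[\frac{r_1}{z-v_1}+\frac{r_2}{z-v_2}\Big].\tag{15}
$$

The composition wave decouples at $\Delta\chi=0$. The residue $r_2$ is a product of two couplings that are odd in $\Delta\chi$, so $r_2=O(\Delta\chi^2)$.

Assume $r_1>0$ and $v_2\neq w$. Since $\mathcal N(z)=r_1(z-v_2)+r_2(z-v_1)$, the criterion leaves two possibilities at small $\Delta\chi$:

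- If $v_2$ lies between $v_1$ and $w$, there is no first-order instability.
- Otherwise, the composition wave has the same speed as a Toner–Tu sound wave [2] in some direction. There is then a first-order instability exactly when $r_2<0$, however small $r_2$ is.

This alternative holds for any theory of the form (11) with these symmetries.

For Eq. (2), Appendix B gives, up to relative corrections $O(\Delta\chi^2)$,

$$
v_1=m,\qquad v_2=gm,\qquad r_1=\frac{x^2}2,\qquad r_2=-\frac{x^2}{2}\,\frac ga\,\mathcal S\,\epsilon^2,\qquad\epsilon=\frac{g\,\Delta\chi}{1+\chi}.\tag{16}
$$

Because $g>1$ and $m^2>1-x^2$, we always have $v_2>v_1>w$. The second possibility applies, and the sign of $\mathcal S$ decides stability.

The two waves meet at $T_*=(v_2-v_1)(v_2-w)/r_1$, which is Eq. (6). Expanding Eq. (15) about $z=v_2$ at this angle gives

$$
(z-v_2)^2=\frac{r_2}{r_1}\,\frac{(v_2-v_1)^2(v_2-w)}{2v_2-v_1-w}+O(\epsilon^3).\tag{17}
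$$

Using $v_2-v_1=a\gamma gm$, we obtain the prefactor $G$ of Eq. (7). Appendix B bounds the remainder and completes the proof of Result 1. Results 2 and 4 follow from the criterion in Appendix C, and Result 3 is proved in Appendix D.

We have found that dense flocking mixtures can be destabilized by any amount of nonreciprocity, through a resonance that longitudinal perturbations do not detect. The $1/L$ threshold agrees qualitatively with the drift reported in Ref. [9], and the finite threshold of anti-flocks agrees with their observations. Our analysis is linear and neglects density fluctuations. It does not describe the saturated band, and it does not decide the thermodynamic limit at the simulated density $\rho_0=\frac12$. Nor does it contradict the finite threshold of the dilute theory of Ref. [9], whose coefficients are different. Equation (15) indicates what to measure at finite density: the ordering of three wave speeds and the sign of one residue.

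## End Matter

*Appendix A: Linearization and slow modes.*—Measure the new heading $\varphi$ and the noise angle $\xi$ from $\mathbf h$. Then $\sin\varphi=x\sin\xi'$ with $\xi'=\xi-\varphi$, and $|\varphi|<\pi/2$ for $x<1$. The Jacobian is $d\xi/d\xi'=1+x\cos\xi'/\cos\varphi$. Its second term is odd under $\xi'\to\pi-\xi'$, which leaves $\varphi$ unchanged.

We may therefore average over $\varphi$ by writing $\sin\varphi=x\tau$, where $\tau$ is the sine of a uniform angle. This gives $m=\langle\cos\varphi\rangle=2E/\pi>\sqrt{1-x^2}$. The rest of Eq. (3) follows from $xE'=E-K$ and $xK'=E/(1-x^2)-K$.

Write

$$
\rho^S=\rho_0(1+n_S),\qquad\mathbf p^S=s_S\rho_0m_S(1+P_S,\theta_S),\qquad\mathbf h^S=s_Sh_S(1+\ell_S,\vartheta_S).
$$

For any pair $X_{A,B}$, define $X_\pm=(X_A\pm X_B)/2$. With the disk form factor $k=2J_1(q)/q$, the linearization of Eq. (2) is

$$
\ell=k(WP-n_+\mathbf 1),\qquad\vartheta=kW\theta,\tag{A1}
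$$

$$
(n_S,P_S,\theta_S)(t+1)=n_S\langle F\rangle-\ell_S\langle\tau\partial_\tau F\rangle+\vartheta_S\langle\partial_\varphi F\rangle,\tag{A2}
$$

where $\sin\varphi=x_S\tau$ and

$$
F=\Big(1,\frac{\cos\varphi}{m_S},\frac{\sin\varphi}{m_S}\Big)\,e^{-is_Sv_0(q_\parallel\cos\varphi+q_\perp\sin\varphi)} .
$$

The eigenvalues of this $6\times6$ map are the multipliers $e^\Lambda$.

At $q=0$, the map is $n\to n$, $P\to n+\Gamma\ell$ and $\theta\to W\theta$. The multiplier $1$ is triple and semisimple. Its left eigenvectors are $n_A$, $n_B$ and $\bar\theta=\pi^T\theta$, and its right eigenspace is $\ell=Yn$, $\theta=\bar\theta\mathbf 1$.

The other multipliers are $1-W_{AB}-W_{BA}$ and the eigenvalues of $\Gamma W$. They equal $a,\gamma,a\gamma$ at $\Delta\chi=0$, and $\Gamma\to0$ at low noise. They thus lie inside the unit disk in all cases considered. In the same cases $I-W\Gamma$ is invertible, so the implicit function theorem solves Eq. (4).

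To first order in $q$, Eq. (A2) gives

$$
\begin{aligned}
n_S&\to n_S-is_Sv_0m_S\big[q_\parallel(n_S+\gamma_S\ell_S)+q_\perp\vartheta_S\big],\\
\theta_S&\to\vartheta_S-\frac{is_Sv_0}{m_S}\Big[q_\parallel(1-x_S^2)\vartheta_S+q_\perp\frac{x_S^2}2(n_S-2\ell_S)\Big].
\end{aligned}
$$

We now project on the slow eigenspace. By analytic perturbation theory [13], the slow multipliers are the eigenvalues of a matrix

$$
\mathbb S=I-iv_0q\,\mathbb A(\psi)+O(q^2),\tag{A3}
$$

with $\mathbb A$ given by Eqs. (11) and (12). The matrix $\mathbb S$ is analytic in $q$ and $\Delta\chi$, uniformly in $\psi$.

*Appendix B: Weak nonreciprocity.*—We take $\bar\chi>0$ and work to first order in $\Delta\chi$. Substituting $h_{A,B}=h(1\pm\epsilon)$ in Eq. (4) gives $\epsilon=a\gamma\epsilon+\Delta\chi/(1+\chi)$, as stated in Eq. (16). Consequently,

$$
\begin{gathered}
m_{A,B}=m(1\pm\gamma\epsilon),\qquad\gamma_{A,B}=\gamma\mp\dot\gamma\epsilon,\qquad W_{AB,BA}=\frac{1-a}2\Big[1\pm\frac{1-\gamma}\chi\epsilon\Big],\\
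\pi_{A,B}=\frac12\Big[1\mp\frac{1-\gamma}{\chi}\epsilon\Big],\qquad y_{A,B}=\frac{x^2}{4m}(1\mp\zeta\epsilon),\qquad\zeta=2+\gamma+\frac{1-\gamma}\chi .
\end{gathered}
$$

On the slow eigenspace, $\ell=WP-n_+\mathbf 1$ and $P=n+\Gamma\ell$ become

$$
\ell_-=aP_-,\qquad\ell_+=P_+-n_+-(1+a)(1-\gamma)\epsilon P_-,\qquad P_\pm=n_\pm+\gamma\ell_\pm-\dot\gamma\epsilon\,\ell_\mp .
$$

The solution is

$$
P_-=gn_-,\qquad\ell_-=agn_-,\qquad\ell_+=-g\lambda\epsilon\,n_-,\qquad\lambda=1+a+\frac{a\dot\gamma}{1-\gamma}.
$$

Since $(Vn)_S=m_SP_S$ and $\sigma^Tn=y^T(n-2\ell)$, in the variables $(n_+,n_-)$ we find

$$
V=m\begin{pmatrix}1&-ag\Omega\epsilon\\ \gamma\epsilon&g\end{pmatrix},\qquad b=m\begin{pmatrix}1\\ \gamma\epsilon\end{pmatrix},\qquad\sigma=\frac{x^2}{2m}\begin{pmatrix}1\\ g\nu\epsilon\end{pmatrix},\tag{B1}
$$

where

$$
\Omega=\gamma+\frac{\dot\gamma}{1-\gamma},\qquad\nu=2\lambda-\zeta\,[1-a(2+\gamma)].
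$$

The right and left eigenvectors for $v_2=gm$ are $R=(-\Omega\epsilon/\gamma,\,1)^T$ and $\tilde R=(\epsilon/ag,\,1)^T$. They give $\tilde R^Tb=m\epsilon/a$, and hence

$$
r_2=(\sigma^TR)(\tilde R^Tb)=-\frac{x^2}2\,\frac ga\,\Big[\frac{\Omega}{g\gamma}-\nu\Big]\epsilon^2 .
$$

Inserting $\Omega$, $\nu$ and $\lambda$, the bracket equals

$$
[1-a(2+\gamma)](1+\zeta)+\frac{(1-3a\gamma)\dot\gamma}{\gamma(1-\gamma)}-2=\mathcal S.
$$

Exchanging the species reverses both $\epsilon$ and $n_-$. The next corrections are therefore of relative order $\epsilon^2$, which proves Eq. (16).

It remains to bound the error in Eq. (7). At $\psi_*$ and $\epsilon=0$, the matrix $\mathbb A$ is diagonalizable, with a double eigenvalue shared by the composition wave and one sound wave. By Eq. (B1), the $O(\epsilon)$ perturbation within this pair is purely off-diagonal. By Eq. (17), the product of its two entries is negative when $\mathcal S>0$.

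Both waves therefore contribute at order one to the unstable eigenvector. The eigenbasis of $\mathbb A$ also stays well conditioned as $\epsilon\to0$. Under this condition, a perturbation moves the eigenvalues by at most a constant times its norm (Bauer–Fike theorem [14]). The $O(q^2)$ term in Eq. (A3) thus shifts $\Lambda$ by $O(q^2)$, uniformly in $\epsilon$. This proves Eq. (7).

*Appendix C: Low noise and anti-flocks.*—Define

$$
\omega_S=\frac{\chi_S}{1+\chi_S}\in(0,\tfrac12),\qquad e_S=(1-\omega_S)^2,\qquad\Sigma=\omega_A+\omega_B.
$$

As $\eta\to0$, we have $x_S^2\simeq4\eta^2e_S$, $m_S\simeq1-\eta^2e_S$, $\gamma_S\simeq2\eta^2e_S$ and $\pi\to(\omega_B,\omega_A)/\Sigma$. Introduce

$$
H=\begin{pmatrix}2\omega_Ae_A&(1-2\omega_A)e_A\\(1-2\omega_B)e_B&2\omega_Be_B\end{pmatrix},\qquad\bar e=\frac{\omega_Be_A+\omega_Ae_B}{\Sigma}.
$$

For flocks, Eq. (12) gives $V=I-\eta^2H$, $w=1-3\eta^2\bar e$ and $\sigma^T=2\eta^2\pi^TH$, up to $O(\eta^4)$. The entries of $H$ are positive, so it has real eigenvalues $\mu_-<\mu_+$ with $\mu_+>0$. Thus $\mathcal R>0$, which excludes longitudinal first-order growth. Furthermore, $C\simeq2\eta^2\bar e>0$, and

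$$
\mathcal N(1-\eta^2\mu)=2\eta^4(\mu_+\mu_--\mu\bar e)+O(\eta^6).\tag{C1}
$$

We claim that $\bar e>\mu_+$ whenever $\chi_A\ne\chi_B$. Expanding the determinant gives

$$
\det(\bar e-H)=\frac{(\omega_A-\omega_B)^2(2-\Sigma)}{\Sigma}\Big[1-\omega_A\omega_B\Big(4-2\Sigma+\frac2\Sigma\Big)\Big].
$$

Because $\omega_A\omega_B\le\Sigma^2/4$ and $\Sigma<1$, the bracket is at least $(1-\Sigma^2)(1-\Sigma/2)>0$. In addition, $\mu_-\le\min_SH_{SS}<\min_Se_S<\bar e$. The claim follows.

Hence $z_{\min}=w$, and Eq. (C1) gives $\mathcal N(z_{\min})<0$ and

$$
\mathcal N(z_{\max})\simeq2\eta^4\mu_-(\mu_+-\bar e).
$$

This is negative when $\mu_->0$ and positive when $\mu_-<0$. The sign of $\mu_-$ is that of $\det H=e_Ae_B(2\Sigma-1)$. Finally, $\Sigma>\frac12$ is equivalent to Eq. (8), which proves Result 2.

For anti-flocks at $\Delta\chi=0$, in the variables $(n_+,n_-)$,

$$
V=\begin{pmatrix}0&gm\\ m&0\end{pmatrix},\qquad b=\begin{pmatrix}0\\ m\end{pmatrix},\qquad\sigma=\frac{x^2}{2m}\begin{pmatrix}0\\1-2ag\end{pmatrix},\qquad w=0 .
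$$

The speeds are $c=0$ and the two roots of

$$
c^2=gm^2\cos^2\psi+\tfrac12gx^2\,[1-a(2+\gamma)]\sin^2\psi .
$$

If $a(2+\gamma)<1$, they are real and distinct for all $\psi$. By compactness, they remain so at small $\Delta\chi$. If $a(2+\gamma)>1$, two of them are imaginary at $\psi=\pi/2$.

At low noise and arbitrary couplings, $V\to\mathrm{diag}(1,-1)$, $b\to(1,-1)^T$ and $w\to\pi_A-\pi_B\in(-1,1)$. To leading order, $C=\sigma_A-\sigma_B$, $\mathcal N(z_{\max})=2\sigma_A$ and $\mathcal N(z_{\min})=2\sigma_B$. The relation $\sigma^T\simeq2\eta^2(\pi_A,-\pi_B)H$ gives

$$
\sigma_A\simeq2\eta^2\pi_B\big[2\omega_Be_A-(1-2\omega_B)e_B\big],\qquad\sigma_B\simeq-2\eta^2\pi_A\big[2\omega_Ae_B-(1-2\omega_A)e_A\big].
$$

For $\chi_B\le\chi_A$, the second bracket is at least the first. The criterion therefore holds if the first bracket is positive and fails if it is negative. The latter condition is Eq. (10), which proves Result 4.

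*Appendix D: The reciprocal flock and finite systems.*—At $\Delta\chi=0$, Eqs. (A1) and (A2) split into two $3\times3$ sectors. The $+$ sector has $(\ell,\vartheta)=k(P-n,\theta)$, and the $-$ sector has $(\ell,\vartheta)=ak(P,\theta)$.

We first prove Eq. (9) in case (i). Remove the common phase $e^{-iv_0q_\parallel}$ and use the coordinates $(n,\ \sqrt2m\theta/x,\ (P-n)/x^2)$. Define

$$
\alpha=v_0xq_\perp,\qquad\beta=\tfrac12v_0x^2q_\parallel,\qquad\varrho^2=\alpha^2+\beta^2,\qquad u^2=\alpha^4+\beta^2,\qquad Q=\min(q,1),
$$

$$
\mathcal E=\exp\Big[-i\alpha\tau+\frac{2i\beta\tau^2}{1+\cos\varphi}\Big],\qquad f=\Big(1,\ \sqrt2\tau,\ \frac{\cos\varphi-m}{mx^2}\Big)^T.
$$

The matrix $M$ of the $+$ sector has columns

$$
c_1=\langle f\mathcal E\rangle,\qquad c_2=\frac{k}{\sqrt2m}\langle\cos\varphi\,\partial_\tau(f\mathcal E)\rangle,\qquad c_3=-kx^2\langle\tau\partial_\tau(f\mathcal E)\rangle .
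$$

The $-$ sector has columns $c_1+ac_3/x^2$, $ac_2$ and $ac_3$. All are smooth down to $x=0$.

Below, $c>0$ denotes constants independent of $x$. We first fix a small $\varrho_0$ and then take $x$ small. The form factor satisfies $1-k^2\ge cQ^2$ and $|k|\varrho=O(xQ)$.

The first two components of $f$ are orthonormal for the average $\langle\cdot\rangle$. The third is orthogonal to both, with squared norm tending to $1/32$. Let $d$ be the mean-square distance of $\mathcal E$ from the span of $1$ and $\tau$. Since $|\mathcal E|=1$, Bessel's inequality gives

$$
|c_1|^2\le1-d^2/2.\tag{D1}
$$

**Both sectors, $\varrho\ge\varrho_0$.** An affine function of $\tau$ with unit modulus is constant, so $d>0$. Also $d\to1$ as $\varrho\to\infty$, uniformly in small $x$. This follows from van der Corput's lemma [15], because the first or the second derivative of the phase is of order $\varrho$ and the density of $\tau$ is integrable.

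Thus $|c_1|\le1-c$. All other contributions are $O(|k|(1+\varrho))=O(x)$. Both sectors are strict contractions, uniformly in this range.

**The $+$ sector, $\varrho\le\varrho_0$.** Here

$$
\mathcal E=1-i\alpha\tau+\frac{2i\beta\tau^2}{1+\cos\varphi}-\frac{\alpha^2\tau^2}2+O(\varrho u).
$$

The third term is imaginary, the fourth is real, and neither is affine in $\tau$. Hence $d^2\ge cu^2$.

At $\varrho=0$, $M=\mathrm{diag}(1,k,k\gamma)$. Reversing both $\alpha$ and $\beta$ conjugates $M$, so $|c_2|^2=k^2[1+O(\varrho^2)]$. The reflection $\tau\to-\tau$ shows that $c_1^\dagger c_2$ and $c_2^\dagger c_3$ are odd in $\alpha$, while $c_1^\dagger c_3$ is even. The term of $c_1^\dagger c_2$ linear in $\alpha$ cancels, because $M_{21}\simeq-i\alpha/\sqrt2$ and $M_{12}\simeq-ik\alpha/\sqrt2$. Therefore

$$
c_1^\dagger c_2=O(|k|\varrho u)=O(xQu),\qquad c_1^\dagger c_3=O(x^2u),\qquad c_2^\dagger c_3=O(x^3Q).
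$$

The diagonal entries of $I-M^\dagger M$ are at least $cu^2$, $cQ^2$ and $c$. For small $x$, they dominate the off-diagonal entries, so

$$
I-M^\dagger M\ge c\,\mathrm{diag}(u^2,Q^2,1).\tag{D2}
$$

At fixed $x$, this gives Eq. (9) when $q$ is bounded away from zero. It also does when $|q_\parallel|\ge q/2$, since then $u^2\ge\beta^2$ is at least of order $q^2$. In the remaining case, $q$ is small and $|\sin\psi|>\frac12$. The slow eigenvectors then approach those of the sound waves, whose $\theta$ component is bounded away from zero. Applying Eq. (D2) to them again gives Eq. (9).

**The $-$ sector, $\varrho\le\varrho_0$.** Treat $\kappa=ak\in[-a,a]$ as a parameter. At $\varrho=0$, the multipliers are $1$, $\kappa$ and $\kappa\gamma$, so only the first needs attention.

At $x=0$, the third column vanishes. Using $\langle\tau^2\rangle=\frac12$ and $\langle\tau^4\rangle=\frac38$, the remaining block has, to the order needed,

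$$
\begin{gathered}
M_{11}=1+\tfrac12\big(i\beta-\tfrac12\alpha^2\big)(1-2\kappa)-\tfrac3{16}\beta^2(1-4\kappa),\\
M_{12}M_{21}=-\tfrac12\alpha^2\kappa(1-2\kappa),\qquad M_{22}=\kappa .
\end{gathered}
$$

The slow multiplier is $M_{11}+M_{12}M_{21}/(1-\kappa)$ to second order. Its modulus is even in $\alpha$ and in $\beta$, by the two symmetries above. Hence

$$
e^{2\mathrm{Re}\Lambda}=1-\frac{(1-2\kappa)(1+\kappa)}{2(1-\kappa)}\,\alpha^2-\frac{1-4\kappa-8\kappa^2}8\,\beta^2+O(x^2\varrho^2+\varrho^4).\tag{D3}
$$

Both coefficients are positive throughout $[-a,a]$ when $a<(\sqrt3-1)/4$, that is, when $\bar\chi>3-4/\sqrt3$. This proves Eq. (9) in case (i). For larger $a$, setting $\alpha=0$ and $\kappa\to a$ gives the weak instability quoted after Result 3.

**Case (ii).** At $\Delta\chi=0$, the matrix $\mathbb S$ consists of a composition block and a $2\times2$ sound block. The two sound speeds are real and distinct for all $\psi$, since their discriminant is $(m-w)^2\cos^2\psi+2x^2\sin^2\psi>0$. So $\mathbb S$ has a uniformly well-conditioned eigenbasis at small $q$, and $\mathrm{Re}\,\Lambda=O(q^2)$ for the slow modes.

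The full map tends to zero as $q\to\infty$, uniformly for small $\Delta\chi$. Indeed, $\langle F\rangle\to0$ by van der Corput's lemma, and the other terms of Eq. (A2) are $O(q|k|)=O(q^{-1/2})$. Without diffusion we therefore have $\mathrm{Re}\,\Lambda\le D_0q^2$ for some finite $D_0$ and all $\mathbf q$. Any $D>D_0$ gives Eq. (9).

**Finite systems.** Since $\mathbb S=I$ at $q=0$ for every $\Delta\chi$, turning on $\Delta\chi$ changes $\mathbb S$ by $O(|\Delta\chi|q)$. Equation (9) and the Bauer–Fike theorem give

$$
\mathrm{Re}\,\Lambda\le-c'q^2+c''|\Delta\chi|\,q
$$

for $q$ below some $q_0$, with positive constants $c'$ and $c''$. For $q\ge q_0$, stability persists at small $\Delta\chi$ by continuity and by the decay of the map at infinity.

Every nonuniform mode in the box has $q\ge2\pi/L$, so all of them decay when $L<L_1/|\Delta\chi|$ for a suitable $L_1$. Conversely, Eq. (7) is positive when $q/|\Delta\chi|$ is below a fixed constant. For a flock at the angle $\psi_*$ to an axis, the mode $q=2\pi/L$ along that axis therefore grows once $L>L_2/|\Delta\chi|$. This completes the proof of Result 3.
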